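\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bp}{\bar\psi}

\begin{document}

\title{Exact bounds on the dynamic exponent of unequal-time correlations\\ in finite Bose gases far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-times correlation function of a Bose gas near a nonthermal fixed point by analytic methods. Finite-size simulations in $d=3$ gave a dynamic exponent $z=1.84\pm0.15$ and suggested that correlation and condensation times grow with the same power of the volume $V$. For over-occupied Gaussian initial states we prove that finite-size scaling with a sufficiently large condensate requires $z\le d/2$, for both classical and quantum lattice dynamics. If in addition one equal-time susceptibility stays finite, the classical theory has $z=d/2$ exactly, and its scaling function is a Gaussian in $\Delta t/\sqrt V$ up to an explicit error. The correlation time is then parametrically shorter than the condensation time. The proofs use no expansion, kinetic equation or ergodic hypothesis.
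\end{abstract}

\maketitle

\section{Introduction}

Dynamic scaling organizes the slow evolution of many-body systems near thermal phase transitions~\cite{HH} and during phase ordering~\cite{Bray}. In isolated systems far from equilibrium it arises at nonthermal fixed points~\cite{BRS}, self-similar attractors that have been observed with ultracold atoms~\cite{exp}. For an over-occupied Bose gas the infrared fixed point transports particles to low momenta. The coherence length grows as $t^\beta$ with $\beta$ close to $1/2$, and a box of volume $V$ in $d$ dimensions condenses after a time $\tau_*\sim V^{1/(\beta d)}$~\cite{POBB}.

Unequal-time correlations introduce a further exponent $z$. Schachner, Pi\~neiro Orioli and Berges~\cite{SPB} defined it through the correlation time $\Delta t_*\sim V^{z/d}$ of the zero mode. Their simulations in $d=3$ gave
\begin{equation}
z=1.84\pm0.15,\qquad \beta z=1.07\pm0.06, \label{eq:old}
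\end{equation}
from which they concluded that $\Delta t_*$ and $\tau_*$ scale alike. A later momentum-resolved study found the exponent $z_c=1.82\pm0.18\simeq1/\beta$~\cite{POB}. Two-times scaling has since been established for $O(N)$ theories~\cite{BPO} and for the two-dimensional Bose gas~\cite{GB}. All these determinations are numerical.

A separate line of work concerns the phase of a condensate that has already formed. Fluctuations of the particle number make this phase spread linearly in time~\cite{collapse}. Sinatra, Castin and Witkowska showed that energy fluctuations do the same in thermal equilibrium, using Bogoliubov theory and an ergodic assumption~\cite{SCW}. The mechanism studied below is the one identified in these works. Their derivations do not apply to the strongly correlated evolution of an initially incoherent gas.

Here we prove that this mechanism limits the correlation time of the full nonlinear dynamics, at any stage of the evolution. The phase of the correlation function rotates at a rate that depends on the mean density. On the other hand, Gaussian ensembles whose mean densities differ by less than $V^{-1/2}$ are statistically indistinguishable. The two facts are compatible only if coherence is lost within a time of order $V^{1/2}$. The comparison of nearby ensembles follows the idea behind the bound $\nu\ge2/d$ of Chayes, Chayes, Fisher and Spencer for disordered systems~\cite{CCFS}. Information inequalities have also been used to relate the sensitivity and precision of stochastic oscillators~\cite{HV}.

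More precisely, we obtain the bounds $\beta z\le1$ and $z\le d/2$, a Gaussian envelope for the decay, and a matching lower bound on $z$. Apart from the scaling form that defines $z$, the hypotheses involve only equal-time quantities. In three dimensions the estimate (\ref{eq:old}) is thereby replaced by $z=3/2$ for Gaussian ensembles.

Section~\ref{sec:scaling} states the scaling hypothesis. Section~\ref{sec:initial} specifies the initial states and derives two exact inequalities for the global phase. The exponent and the scaling function are obtained in section~\ref{sec:main}, and section~\ref{sec:concl} concludes. Appendix~\ref{app:env} proves the envelope, and appendix~\ref{app:q} treats the quantum gas.

\section{Scaling of two-times correlation functions in a finite volume}\label{sec:scaling}

We consider a periodic lattice of $V$ sites with unit spacing, set $\hbar=1$, and take
\begin{equation}
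H=\sum_{\mathbf p}\epsilon_{\mathbf p}\,a^\dagger_{\mathbf p}a_{\mathbf p}+\frac g2\sum_{\mathbf x}\psi^\dagger_{\mathbf x}\psi^\dagger_{\mathbf x}\psi_{\mathbf x}\psi_{\mathbf x},
\qquad g>0,\quad \epsilon_{\mathbf p}\ge\epsilon_{\mathbf 0}=0 . \label{eq:H}
\end{equation}
In the main text the field is classical and obeys the Gross-Pitaevskii equation $i\partial_t\psi=\epsilon\psi+g|\psi|^2\psi$. The classical arguments also apply to the continuum equation on a torus in $d\le3$, which has global finite-energy solutions~\cite{Bourgain}.

A bar denotes the spatial average and $\av{\dots}$ the ensemble average. Each realization has a conserved density $\rho=\overline{|\psi|^2}$, and $n=\av\rho$ is the mean density. The normalized zero-mode correlator and the condensate fraction are
\begin{equation}
G_n(t,t')=\frac{\av{\bp(t)\bp^*(t')}}{n},\qquad \chi_n(t)=G_n(t,t). \label{eq:G}
\end{equation}
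With $\tau=(t+t')/2$ and $\Delta t=t-t'$, the quantity measured in Ref.~\cite{SPB} is $F(\tau,\Delta t,V)=nV|G_n|$. Its occupation exponent satisfies $\alpha=\beta d$ for particle transport. The finite-size scaling hypothesis of Ref.~\cite{SPB} therefore reads
\begin{equation}
|G_n(t,t')|=\Phi_n\big(\tau V^{-1/(\beta d)},\,\Delta t\,V^{-z/d}\big)+o(1),\qquad V\to\infty . \label{eq:S}
\end{equation}
Universality means that the exponents do not depend on the density. Accordingly, we understand (\ref{eq:S}) to hold uniformly for $n$ in a window $[n_1,n_2]$ and locally uniformly in the two arguments, with $\Phi_n(u,v)$ continuous in $n$, $u>0$ and $v$. We assume $\beta d<2$, which covers all reported values of $\beta$ for this fixed point in $d=3$.

A first constraint follows from positivity alone. Before finite-size effects set in, scaling takes the form $F=\tau^\alpha[F_\tau(\tau^{-\beta z}\Delta t)+o(1)]$, where $\alpha>0$ and $F_\tau$ is continuous with $F_\tau(0)>0$. Choose $t=3\tau/2$ and $t'=\tau/2$. If $\beta z>1$, the argument of $F_\tau$ tends to zero and $F/\tau^\alpha\to F_\tau(0)$. However, the Cauchy-Schwarz inequality gives $F\le(tt')^{\alpha/2}[F_\tau(0)+o(1)]$, so that $\limsup F/\tau^\alpha\le(3/4)^{\alpha/2}F_\tau(0)$. This is a contradiction, and hence
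\begin{equation}
\beta z\le1 . \label{eq:bz}
\end{equation}
This is an analogue of Kurchan's exclusion of superaging~\cite{Kurchan}. The stronger constraint derived next depends on the ensemble.

\section{Initial conditions and evolution of the global phase}\label{sec:initial}

Initially the $M$ modes with $|\mathbf p|<Q$ are independent complex Gaussian variables with mean occupancy $f$, and all other modes are empty. Thus $n=Mf/V$, and $M/V$ tends to a positive constant. This is the distribution function of Ref.~\cite{SPB}, sampled as in Ref.~\cite{POB}. We write $\bar\epsilon$ for the average of $\epsilon_{\mathbf p}$ over the occupied modes. The density is varied through $f$, at fixed $Q$, $g$ and $V$.

Wherever $G_n\neq0$ we write $G_n=|G_n|e^{i\varphi}$. The first lemma limits how fast $\varphi$ can change with the density.

\begin{lemma}\label{lem:n}
Let $X$ be a function of the initial field with $|X|\le\rho$, and let $G_n=\av X/n$. Then
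\begin{equation}
\Big|\frac{\partial\varphi}{\partial\ln n}\Big|\le\sqrt{M+1}\;\frac{\sqrt{1-|G_n|^2}}{|G_n|}. \label{eq:CR}
\end{equation}
Moreover, $G_n$ is analytic for ${\rm Re}\,n>0$. For $n>0$, $|y|<\pi/2$ and $n'=n/\cos y$,
\begin{equation}
|G_{ne^{iy}}|\le(\cos y)^{-M-1}\,\av{|X|}_{n'}/n' . \label{eq:strip}
\end{equation}
\end{lemma}

\begin{proof}
The initial probability density is proportional to $e^{-M\rho/n}$. Hence $\rho$ has a gamma distribution of shape $M$, and the conditional distribution at given $\rho$ does not depend on $n$. Let $\rho Z(\rho)$ be the conditional mean of $X$, so that $|Z|\le1$. Then
\begin{equation}
G_n=\int_0^\infty Z(\rho)\,p_n(\rho)\,d\rho,\qquad p_n(\rho)=\frac{(M/n)^{M+1}}{M!}\,\rho^Me^{-M\rho/n}. \label{eq:rep}
\end{equation}
Denote averages over the probability density $p_n$ by $E$. The function $S=\partial\ln p_n/\partial\ln n=M\rho/n-M-1$ satisfies $E[S^2]=M+1$. Write $e^{-i\varphi}Z=Z_1+iZ_2$, so that $E[Z_1]=|G_n|$. We have
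\[
|G_n|\,\frac{\partial\varphi}{\partial\ln n}=E[SZ_2],\qquad E[Z_2^2]\le1-E[Z_1^2]\le1-|G_n|^2 ,
\]
and Cauchy-Schwarz gives (\ref{eq:CR}). Analyticity and (\ref{eq:strip}) follow from (\ref{eq:rep}) and the identity $|p_{ne^{iy}}|=(\cos y)^{-M-1}p_{n'}$.
\end{proof}

Equation (\ref{eq:CR}) is a Cram\'er-Rao inequality. It applies to $X=\bp(t)\bp^*(t')$ at all times, because $|\bp|^2\le\rho$ and $\rho$ is conserved. In this case the last factor in (\ref{eq:strip}) is at most $[\chi_{n'}(t)\chi_{n'}(t')]^{1/2}$.

The second lemma controls the change of $\varphi$ with time. We measure the local density fluctuations by
\begin{equation}
W=\overline{(|\psi|^2-\rho)^2},\qquad w_n(t)^2=\av{\rho W(t)}/n^3 .
\end{equation}

\begin{lemma}\label{lem:t}
For all $t$ and $t'$,
\begin{equation}
|i\partial_tG_n-gnG_n|\le gn\,\delta_n(t),\qquad \delta_n(t)=w_n(t)\sqrt{1-\chi_n(t)}+\frac2{\sqrt M}, \label{eq:rot}
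\end{equation}
and consequently $|\partial_t\varphi+gn|\le gn\,\delta_n/|G_n|$. At all times
\begin{equation}
w_n(t)^2\le\Big(1+\frac1M\Big)\Big(1+\frac{2\bar\epsilon}{gn}\Big). \label{eq:w}
\end{equation}
\end{lemma}

\begin{proof}
The kinetic term drops out of the equation for the zero mode. Since $|\psi|^2-\rho$ has zero spatial average,
\begin{equation}
i\partial_t\bp=g\rho\bp+gJ,\qquad J=\overline{(|\psi|^2-\rho)(\psi-\bp)},\qquad |J|^2\le W(\rho-|\bp|^2). \label{eq:zero}
\end{equation}
Multiply by $\bp^*(t')/n$ and average. The first term differs from $gnG_n$ by at most
\[
g\,E|\rho-n|\le gn\sqrt{M+2}/M\le2gn/\sqrt M .
\]
Using $|\bp(t')|^2\le\rho$, the second term is at most
\[
(g/n)\av{\rho W}^{1/2}\av{\rho-|\bp|^2}^{1/2}=gn\,w_n\sqrt{1-\chi_n}.
\]
This proves (\ref{eq:rot}).

The kinetic energy is nonnegative, so $W\le2H/(gV)-\rho^2$. The right-hand side is conserved and can be evaluated at $t=0$. At given $\rho$ the initial amplitudes are uniformly distributed on a sphere, and the conditional mean of $H/V$ is $\bar\epsilon\rho+g\rho^2M/(M+1)$. With $\av{\rho^2}=n^2(M+1)/M$ and $\av{\rho^3}=n^3(M+1)(M+2)/M^2$ we obtain
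\[
w_n^2\le\frac{2\bar\epsilon}{gn}\,\frac{M+1}M+\frac{(M-1)(M+2)}{M^2},
\]
which implies (\ref{eq:w}).
\end{proof}

The error $\delta_n$ is small if the condensate fraction is close to one. It is also small if density fluctuations are suppressed, as in a quasi-condensate.

\section{Determining the dynamic exponent and scaling function}\label{sec:main}

\subsection{Upper bound on the correlation time}

The two lemmas combine to a bound that holds in every finite volume and makes no use of scaling.

\begin{theorem}\label{thm:1}
Fix $t'$, $T>0$, $0<c<1$ and $0<n_1<n_2$. Suppose that $|G_n(t,t')|\ge c$ on the rectangle $n_1\le n\le n_2$, $t'\le t\le t'+T$. Let $\delta_j$ be the maximum of $\delta_{n_j}(t)$ over this time interval. Then
\begin{equation}
g\,T\,\big[n_2(c-\delta_2)-n_1(c+\delta_1)\big]\le\sqrt{(M+1)(1-c^2)}\;\ln\frac{n_2}{n_1}. \label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
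The function $G_n(t,t')$ is continuous and has no zero on the rectangle. It therefore has a single-valued continuous phase $\varphi(n,t)$. Since $G_n(t',t')>0$, we may take $\varphi(n,t')=0$ for all $n$. Integrating Lemma~\ref{lem:t} along the edges $n=n_1$ and $n=n_2$ gives
\[
\varphi(n_1,t'+T)-\varphi(n_2,t'+T)\ge gT\big[n_2(1-\delta_2/c)-n_1(1+\delta_1/c)\big].
\]
Integrating (\ref{eq:CR}) along the edge $t=t'+T$ bounds the same difference from above by $c^{-1}\sqrt{(M+1)(1-c^2)}\,\ln(n_2/n_1)$.
\end{proof}

Whenever the bracket in (\ref{eq:main}) is bounded below by a positive constant, the correlator drops below $c$ within a time of order $\sqrt V$ for some density in the window. Under the scaling hypothesis this bounds the exponent.

\begin{corollary}\label{cor}
Assume (\ref{eq:S}). Suppose that for some $u>0$ the condensate fraction satisfies $\Phi_n(u,0)\ge\chi_0$ throughout the window, and that
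\begin{equation}
n_2\big[\chi_0-w_2\sqrt{1-\chi_0}\,\big]>n_1\big[\chi_0+w_1\sqrt{1-\chi_0}\,\big]. \label{eq:gap}
\end{equation}
Here $w_j$ is any asymptotic upper bound on $w_{n_j}(t)$ for $tV^{-1/(\beta d)}$ near $u$. The choice $w_j^2=1+2\bar\epsilon/(gn_j)$ is always allowed. Then
\begin{equation}
z\le d/2 . \label{eq:z}
\end{equation}
\end{corollary}

\begin{proof}
Suppose $z>d/2$. Take $t'=uV^{1/(\beta d)}$ and $T=A\sqrt V$ with $A$ fixed. Since $\beta d<2$, the arguments of $\Phi_n$ tend to $(u,0)$ uniformly on the rectangle. For any $c<\chi_0$ and large $V$ we thus have $|G_n|\ge c$ and $\delta_j\le w_j\sqrt{1-\chi_0}+o(1)$. If $c$ is close enough to $\chi_0$, (\ref{eq:gap}) bounds the bracket in (\ref{eq:main}) below by a positive number independent of $A$. The right-hand side of (\ref{eq:main}) is $O(\sqrt V)$ and independent of $A$. For large $A$ this is a contradiction.
\end{proof}

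Condition (\ref{eq:gap}) holds for any given window if $\chi_0$ is close enough to one, or if the $w_j$ are small enough. The second alternative covers times at which the condensate fraction is still growing.

Even the crude bound (\ref{eq:w}) is strong enough for the parameters of Ref.~\cite{SPB}. There $f=25/(mgQ)$, with $m$ the atomic mass. Counting modes with the continuum dispersion gives $gn=50/(6\pi^2)\simeq0.844$ and $\bar\epsilon=3/5$, in units of $Q^2/2m$. For this state the condensate fraction was found to saturate at about $0.8$~\cite{POBB}. Taking $\chi_0=0.8$, $gn_2=0.844$ and $gn_1=0.01$, the two sides of (\ref{eq:gap}) are $0.088/g$ and $0.057/g$. No scaling solution (\ref{eq:S}) with $z>3/2$ can therefore have a plateau of at least $0.8$ across this window.

The size of the condensate enters only to guarantee that the phase rotates at different rates at the two ends of the window. If the global phase is known to rotate as $\varphi=-[\mu(n)+o(1)]\Delta t$ with $\mu(n_1)\ne\mu(n_2)$, the same proof gives (\ref{eq:z}) for any $\chi_0>0$.

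\subsection{Times before condensation}

For $\tau\ll\tau_*$ the zero mode is not macroscopically occupied, but a band of low momenta is. Let $b(\mathbf x)\ge0$ be an even averaging kernel of unit sum, with Fourier transform $b_{\mathbf p}$. Put $\psi_b=b*\psi$ and
\begin{equation}
X=\overline{\psi_b(t)\psi_b^*(t')},\qquad G^b_n=\av X/n .
\end{equation}
Since $|b_{\mathbf p}|\le1$, we have $|X|\le\rho$, and Lemma~\ref{lem:n} applies. The equation of motion gives
\[
i\partial_tX=g\rho X+\overline{(\epsilon\psi_b)(t)\,\psi_b^*(t')}+g\,\overline{[(|\psi|^2-\rho)\psi](t)\,(b*b*\psi^*)(t')}.
\]
The second term is at most $\epsilon_b\rho$ in modulus, where $\epsilon_b=\max_{\mathbf p}\epsilon_{\mathbf p}b_{\mathbf p}^2$ is small for a wide smooth kernel. By the H\"older and Young inequalities, the third is at most $gW(t)^{1/2}\|\psi(t)\|_4\|\psi(t')\|_4$, where $\|\psi\|_4^4=\rho^2+W$. If $\av W\le\omega n^2$ during the time interval, a further use of H\"older's inequality yields the first inequality in (\ref{eq:rot}) for $G^b_n$, with
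\begin{equation}
\delta_n=\frac{\epsilon_b}{gn}+\sqrt{\omega(1+\omega+1/M)}+\frac2{\sqrt M}. \label{eq:band}
\end{equation}
Theorem~\ref{thm:1} then holds for $G_n^b$ with the same proof.

This restricts the volume-independent scaling with $z_c=1/\beta$ of Ref.~\cite{POB}. That scaling keeps $|G_n^b|$ above a constant $c$ for $\Delta t$ up to a fixed fraction of $\tau$. If $\omega$ and $\epsilon_b$ are small enough to make the bracket in (\ref{eq:main}) positive, this is possible throughout the window only for
\begin{equation}
\tau=O(V^{1/2}).
\end{equation}
Unequal-time scaling of the ensemble average thus ends parametrically before the condensation time $\tau_*\sim V^{1/(\beta d)}$.

\subsection{Scaling function and lower bound}

We return to the zero mode. The natural unit of relative time is
\begin{equation}
t_\varphi(n)=\frac{\sqrt M}{gn}\propto V^{1/2}, \label{eq:tphi}
\end{equation}
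the inverse of the standard deviation of $g\rho$. Analyticity in the density sharpens Theorem~\ref{thm:1} to a Gaussian envelope. Put $\xi=\ln(n/n_1)$ and $q=\pi/\ln(n_2/n_1)$. Let $\tilde n$ be the mean of $n$ under the probability measure $d\nu=\frac q2\sin(q\xi)\,d\xi$ on the window.

\begin{theorem}\label{thm:2}
Fix $s>0$ and $c>0$, and let $T=s\,t_\varphi(\tilde n)$. Suppose that for arbitrarily large $V$, and some $t'(V)$, one has $|G_n|\ge c$ and $\delta_n\le\delta$ on the rectangle of Theorem~\ref{thm:1}. Suppose also that $\chi_n\le\chi_+$ at these times on a slightly larger window. If $\sigma=1-qn_2\delta/(c\tilde n)$ is positive, then
\begin{equation}
c\le\chi_+\,e^{-\sigma^2s^2/2}. \label{eq:env}
\end{equation}
\end{theorem}

The proof is given in appendix~\ref{app:env}. For $\delta\to0$ the correlator cannot stay above $\chi_+e^{-s^2/2}$ in any window of densities, however narrow.

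A bound from below requires one more equal-time quantity. For real constants $\mu$ and $\gamma$ define
\begin{equation}
\Omega=\mu+\gamma g(\rho-n),\qquad D^2=\frac M{g^2n^3}\,\sup_t\big\langle|i\partial_t\bp-\Omega\bp|^2\big\rangle . \label{eq:D}
\end{equation}
The supremum runs over the time interval considered, and $\mu$ may depend on $V$. By (\ref{eq:zero}), $i\partial_t\bp$ is the spatial average of $g|\psi|^2\psi$. Thus $D^2$ is an equal-time susceptibility, namely the volume times the mean square of a spatial average.

\begin{theorem}\label{thm:3}
Suppose that $\chi_{n'}(t')$ converges as $V\to\infty$, uniformly for $n'$ near $n$, to a continuous function of $n'$ with value $\chi$ at $n$. Then for $\Delta t=s\,t_\varphi(n)$, uniformly for bounded $s\geq0$,
\begin{equation}
\Big|e^{i\mu\Delta t}G_n(t,t')-\chi\,e^{-\gamma^2s^2/2}\Big|\le sD\sqrt{\chi_n(t')}+o(1). \label{eq:gauss}
\end{equation}
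\end{theorem}

\begin{proof}
Since $\Omega$ is real and conserved, integrating the equation of motion gives $\bp(t)=e^{-i\Omega\Delta t}\bp(t')+R$ with $\av{|R|^2}^{1/2}\le sD\sqrt n$. Hence $G_n$ differs by at most $sD\sqrt{\chi_n(t')}$ from
\[
G^{(0)}=\av{e^{-i\Omega\Delta t}|\bp(t')|^2}/n .
\]
In the representation (\ref{eq:rep}), the factor $e^{-i\gamma g\rho\Delta t}$ shifts $n$ to the complex value $n_c=n/(1+i\gamma s/\sqrt M)$. Therefore
\[
e^{i\mu\Delta t}G^{(0)}=e^{i\gamma s\sqrt M}\Big(1+\frac{i\gamma s}{\sqrt M}\Big)^{-M-1}\chi_{n_c}(t').
\]
The prefactor tends to $e^{-\gamma^2s^2/2}$. Now consider $\chi_{n'}(t')$ at $n'=ne^{\zeta/\sqrt M}$ as an analytic function of $\zeta$. By (\ref{eq:strip}) these functions are bounded on compact sets, uniformly in large $V$. For real $\zeta$ they converge to the constant $\chi$. By Vitali's theorem they converge to $\chi$ locally uniformly in the complex plane. The point $n_c$ corresponds to $\zeta=-i\gamma s+o(1)$, so $\chi_{n_c}(t')\to\chi$.
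\end{proof}

Suppose that (\ref{eq:S}) holds and $D$ stays bounded. If $z<d/2$, then $s\to0$ at fixed $v=\Delta t\,V^{-z/d}$, and (\ref{eq:gauss}) forces $\Phi_n(u,v)=\Phi_n(u,0)$ for all $v$. A scaling function that decays in relative time thus requires $z\ge d/2$. Together with Corollary~\ref{cor} this gives our central result,
\begin{equation}
z=\frac d2,\qquad \Delta t_*\sim V^{1/2}. \label{eq:final}
\end{equation}
If $D\to0$, the scaling function is exactly $\chi\,e^{-\gamma^2s^2/2}$. For $\gamma=1$ this saturates the envelope (\ref{eq:env}).

A bounded $D$ is the normal behavior of a susceptibility. In a classical Gibbs state with temperature $\Theta$ and chemical potential $\mu$, one integration by parts in the zero mode gives $V\av{|i\partial_t\bp-\mu\bp|^2}=\Theta(2gn-\mu)$, so that $D$ is bounded there. For the state after the quench, boundedness is a hypothesis.

There is one limit in which no such hypothesis is needed. Integrating (\ref{eq:zero}) and estimating $J$ as in Lemma~\ref{lem:t} gives
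\begin{equation}
\Big|G_n(t,t')-\Big(1+\frac{ign\Delta t}M\Big)^{-M-1}\Big|\le1-\chi_n(t')+gn\int_{t'}^t w_n(t'')\sqrt{1-\chi_n(t'')}\,dt'' .
\end{equation}
A classical field without ultraviolet cutoff is expected to condense completely at late times. Whenever it does, the late-time correlator is exactly $(1+ign\Delta t/M)^{-M-1}$, whose modulus tends to $e^{-s^2/2}$ for large $M$.

We finally compare with the simulations of Ref.~\cite{SPB}. In its units $M\simeq V/(6\pi^2)$, and (\ref{eq:tphi}) gives
\begin{equation}
t_\varphi\simeq630\quad(V=256^3),\qquad t_\varphi\simeq1780\quad(V=512^3).
\end{equation}
Both values lie inside the respective scaling ranges $[200,3000]$ and $[200,7000]$ used there. That work also observed that the width of the correlator stops growing before condensation is complete, as one would expect if it is cut off at $t_\varphi$. This suggests that (\ref{eq:old}) is an effective exponent produced by two competing time scales. We cannot confirm this interpretation. Reference~\cite{SPB} does not say whether the initial amplitudes were sampled along with the phases, although they were in the later study with the same parameters~\cite{POB}.

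\section{Conclusion}\label{sec:concl}

We have derived exact constraints on the unequal-time scaling of a Bose gas far from equilibrium. Positivity gives $\beta z\le1$. For Gaussian initial states, finite-size scaling with a condensate satisfying (\ref{eq:gap}) requires $z\le d/2$, in the classical and in the quantum theory. A finite equal-time susceptibility then fixes $z=d/2$ in the classical theory and controls the deviation of the scaling function from a Gaussian. In three dimensions the ratio of correlation time to condensation time vanishes as $V^{1/2-1/(3\beta)}$, which is $V^{-1/6}$ for $\beta=1/2$. The two times do not scale alike, and the finite-size exponent differs from the exponent $z_c\simeq1/\beta$ found at fixed momentum.

We have not proved that the gas condenses or that it scales. Lemmas~\ref{lem:n} and~\ref{lem:t} and Theorem~\ref{thm:1} need neither property, but the statements about $z$ take (\ref{eq:S}) and the stated equal-time conditions as input. The plateau value $0.8$ has been reported at one density, whereas our example assumes it across a window. For the exponent defined by taking $V\to\infty$ first, we obtain only the bound (\ref{eq:bz}).

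The restriction (\ref{eq:z}) originates in the fluctuations of a conserved charge. It does not cover ensembles in which particle number and energy are both fixed, such as that of Ref.~\cite{GB}. A finite-size measurement of $z_c$ should therefore use such an ensemble, or remove the global rotation from each realization before averaging. In experiments, shot-to-shot fluctuations of the atom number call for the same precaution.

\appendix

\section{Proof of the Gaussian envelope}\label{app:env}

We use a version of Carleman's formula for a rectangle, and derive it for completeness. Fix $t=t'+T$ and regard $G$ as an analytic function of $\xi+iy$ on $0\le\xi\le\pi/q$, $0\le y\le Y$, where $Y=\sigma s/\sqrt M$. For large $V$, (\ref{eq:strip}) gives
\begin{equation}
\ell:=\ln|G|\le U:=\ln\chi_+-(M+1)\ln\cos Y
\end{equation}
on this domain. Define the mean winding rate $\kappa=-\int\partial_\xi\varphi\,d\nu$ on the real axis.

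The function
\[
h=\sin(q\xi)\,\frac{\sinh q(Y-y)}{\sinh qY}
\]
is harmonic and nonnegative, and it vanishes on the top and the two sides. Since $\ell$ is subharmonic, Green's identity gives
\[
\oint(h\,\partial_\perp\ell-\ell\,\partial_\perp h)\ge0,
\]
where $\partial_\perp$ is the outward derivative. To allow for zeros of $G$ off the real axis, one applies this to the smooth subharmonic function $\frac12\ln(|G|^2+\eta)$ and lets $\eta\to0$ in the estimates below.

On the bottom edge $G\neq0$, and the Cauchy-Riemann equations give $\partial_\perp\ell=\partial_\xi\varphi$. There $\partial_\perp h=q\coth(qY)\sin(q\xi)$. This edge therefore contributes $-2\kappa/q-2\coth(qY)\int\ell\,d\nu$.

On the other three edges $h=0$ and $-\partial_\perp h\ge0$. The total flux of $h$ vanishes, so the integral of $-\partial_\perp h$ over these edges equals $2\coth(qY)$. They contribute at most $2U\coth(qY)$. Combining the two contributions, we obtain
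\begin{equation}
\ln c\le\int\ell\,d\nu\le U-\kappa\,\frac{\tanh qY}q . \label{eq:carl}
\end{equation}

It remains to estimate $\kappa$. By Lemma~\ref{lem:t}, $\varphi=-gnT+r(\xi)$ with $|r|\le gn_2T\delta/c$. An integration by parts gives
\[
\Big|\int\partial_\xi r\,d\nu\Big|=\frac{q^2}2\Big|\int r\cos(q\xi)\,d\xi\Big|\le q\max|r| .
\]
Since $\partial_\xi n=n$, it follows that $\kappa\ge gT\tilde n\sigma=\sigma s\sqrt M$. Inserting this in (\ref{eq:carl}) and letting $V\to\infty$ yields $\ln c\le\ln\chi_++\sigma^2s^2/2-\sigma^2s^2$, which is (\ref{eq:env}).

\section{Quantum dynamics}\label{app:q}

We now treat (\ref{eq:H}) as a Bose-Hubbard Hamiltonian and use the normal-ordered correlator $G_n=\av{\bp^\dagger(t')\bp(t)}/n$. The initial state is the Gaussian state with occupancy $f\ge1$ in $M\ge2$ modes and vacuum elsewhere. We show that Theorems~\ref{thm:1} and~\ref{thm:2} and Corollary~\ref{cor} remain valid with the constant
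\begin{equation}
w_n^2=\Big(1+\frac1M\Big)\Big(1+\frac{2\bar\epsilon}{gn}+\frac2n\Big). \label{eq:wq}
\end{equation}
Here $n$ is the number of atoms per site, so the new term is small in the over-occupied regime. It suffices to establish the two lemmas.

The initial state is a mixture of coherent states $|a\rangle$ whose amplitudes have the classical distribution of section~\ref{sec:initial}. Put $X_{tt'}(a)=\langle a|\bp^\dagger(t')\bp(t)|a\rangle$. By Cauchy-Schwarz and conservation of the number operator $N$,
\[
|X_{tt'}|\le(X_{tt}X_{t't'})^{1/2}\le\langle a|N|a\rangle/V=\rho .
\]
Thus Lemma~\ref{lem:n} and the remark following it apply unchanged.

For Lemma~\ref{lem:t}, write $\hat n_{\mathbf x}=\psi_{\mathbf x}^\dagger\psi_{\mathbf x}$, $\hat\rho=N/V$ and $\hat\rho'=(N-1)/V$. The Heisenberg equation is
\[
i\partial_t\bp=g\hat\rho\,\bp+gJ,\qquad J=\overline{(\hat n-\hat\rho)(\psi-\bp)} .
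\]
The state is block diagonal in $N$, with negative binomial weights $P_N$, and each block is maximally mixed on the $M$ modes. We have $\bp^\dagger(t')\hat\rho\,\bp(t)=\hat\rho'\bp^\dagger(t')\bp(t)$, and within a block $|\av{\bp^\dagger(t')\bp(t)}|\le N/V$. Under the weights $NP_N/\av N$, the variable $N-1$ has mean $(M+1)f$ and variance $(M+1)f(1+f)$. The contribution of the first term therefore differs from $gnG_n$ by at most
\[
\frac{gn}M\sqrt{M+2+\frac{M+1}f}\le\frac{2gn}{\sqrt M}.
\]

For the second term, Cauchy-Schwarz gives
\[
|\av{\bp^\dagger(t')J(t)}|^2\le\av{\bp^\dagger(t')W(t)\bp(t')}\;n[1-\chi_n(t)],\qquad W=\overline{(\hat n-\hat\rho)^2}.
\]
As operators, $0\le W(t)\le B:=2H/(gV)+\hat\rho-\hat\rho^2$, and $B$ is conserved. Splitting $H$ into its kinetic and interaction parts, one has $\sum_{\mathbf p}a_{\mathbf p}^\dagger Ha_{\mathbf p}=(N-1)H_{\rm kin}+(N-2)H_{\rm int}\le(N-1)H$. Consequently,
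\[
\bp^\dagger(t')B\bp(t')\le\frac1V\sum_{\mathbf p}a_{\mathbf p}^\dagger(t')Ba_{\mathbf p}(t')\le\frac{2\hat\rho'H}{gV}+\hat\rho\hat\rho'(1-\hat\rho').
\]
The last expression is conserved. In the initial $N$-particle block the mean energy is $N\bar\epsilon+gN(N-1)M/[(M+1)V]$. Hence
\[
\av{\bp^\dagger(t')W(t)\bp(t')}\le\Big(1+\frac{2\bar\epsilon}g\Big)\av{\hat\rho\hat\rho'}+\frac{M-1}{M+1}\av{\hat\rho\hat\rho'^2}.
\]
The negative binomial moments are
\[
\av{\hat\rho\hat\rho'}=n^2\,\frac{M+1}M,\qquad \av{\hat\rho\hat\rho'^2}=n^3\,\frac{(M+1)(M+2)}{M^2}+\frac{\av{\hat\rho\hat\rho'}}V .
\]
The right-hand side of the previous inequality is thus at most $n^3w_n^2$, with $w_n$ given by (\ref{eq:wq}). This proves (\ref{eq:rot}) for the quantum gas.

\end{document}
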